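\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.19in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\He}{Hess}

\begin{document}

\title[K\"ahler Soliton Surfaces: A Short Proof of Toricity]
{A Short Proof That K\"ahler Soliton Surfaces Are Generically Toric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete K\"ahler gradient Ricci soliton of real dimension four, with potential $f$ and scalar curvature $\Sc$. H.~Tran proved that the integrable system $(f,\Sc)$ is of toric type whenever it is non-degenerate and $f$ is proper. We give a short proof of this theorem which uses neither Eliasson's normal forms nor the theory of almost-toric systems. The eigenspaces of $\He f$ and the Morse lemma provide polar coordinates around the singular fibers, and in these coordinates the classical action integrals are visibly smooth.
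\end{abstract}

\maketitle

\section{Introduction}

Gradient Ricci solitons are self-similar solutions of Hamilton's Ricci flow and serve as models for its singularities \cite{Ham}. Such a soliton consists of a Riemannian manifold $(M,g)$, a function $f$, and a constant $\lambda$ with
\begin{equation}\label{grs}
\Rc+\He f=\lambda g .
\end{equation}
When $g$ is K\"ahler with complex structure $J$, one speaks of a K\"ahler gradient Ricci soliton (KGRS). In real dimension four, the complete KGRS with $\lambda>0$ have been classified \cite{CDS,CCD,BCCD,LW}, and much less is known for $\lambda\le 0$.

H.~Tran \cite{Tran} introduced a point of view that does not depend on the sign of $\lambda$. The potential $f$ and the scalar curvature $\Sc$ Poisson commute with respect to the K\"ahler form $\omega$. So, if they are functionally independent,
\[ \Phi=(f,\Sc):M\to\R^2 \]
is the moment map of an integrable system. The purpose of this article is to give a simpler proof of his main result, \cite[Theorem 1.3]{Tran}.

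\begin{theorem}\label{main}
Let $(M,g,J,f,\lambda)$ be a complete KGRS of real dimension four. Assume that $f$ is proper and that the integrable system $(M,\omega,f,\Sc)$ is non-degenerate. Then $f$ is a Morse function, and $M$ carries an effective Hamiltonian $\T^2$-action with momentum map $\Upsilon=\ell\circ\Phi$, where $\ell$ is a diffeomorphism of $\Phi(M)$ onto its image.
\end{theorem}

The original proof computes $\He\Sc$ in terms of the curvature tensor and studies the singular set by means of totally geodesic surfaces. It then draws on four substantial results: the symplectic normal forms at non-degenerate singularities \cite{Eli,DM}, the fiber connectivity theorem of Pelayo, Ratiu, and V\~u Ng\d{o}c \cite{PRV}, V\~u Ng\d{o}c's theory of almost-toric systems \cite{VN}, and the theorem of Munteanu and Wang on ends of steady solitons \cite{MW}. We know of no other proof. The recent article \cite{Tran2}, which shows that the torus is isometric for a class of steady solitons, takes Theorem \ref{main} as an input.

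None of these ingredients is needed here. Besides the standard soliton identities and the lower bound for $\Sc$, we use elementary Morse theory, Whitney's lemma on even functions, and the Liouville--Arnold theorem for \emph{regular} fibers.

\begin{remark}
The soliton equation lets us replace $\Sc$ by $|\nabla f|^2$, and it shows that $f(M)\neq\R$. It plays no other role. Thus the proof applies to the system $(f,|\nabla f|^2)$, when non-degenerate, on any K\"ahler surface with a proper Killing potential $f$ that omits a value.
\end{remark}

\begin{remark}
Several ideas are borrowed. The computation of Lemma \ref{morse}, and the plan of excluding hyperbolic points by following them to a critical point of $f$, come from \cite{Tran}. For the behavior of hyperbolic branches in systems with a circle action, see also \cite{HP}. Eliasson \cite{Eli} also linearizes the fibration smoothly before considering $\omega$. The use of period integrals to produce torus actions near singularities is surveyed in \cite{Zung}, and continuing actions over a simply connected base is the method of \cite{Duis,VN}. The simplification comes from the direct construction of the charts in Section \ref{singularities}, and from the fact that these charts need not be symplectic.
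\end{remark}

The article is organized as follows. Section \ref{prelim} states the background results. Section \ref{potential} treats the potential function, and Section \ref{singularities} analyzes the singularities and proves Theorem \ref{main}. There are four steps.
\begin{itemize}
\item Step 1: $f$ is Morse, has connected level sets, and omits a value.
\item Step 2: Every rank $0$ point lies in a polar chart (Proposition \ref{rank0}).
\item Step 3: The values of $f$ at hyperbolic points form an open and closed subset of $\R$, which must be empty. Hence every rank $1$ point lies in a polar chart as well (Proposition \ref{rank1}).
\item Step 4: The charts show that the fibers are connected and that the action variables extend over the singular values.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation and Convention}
The manifold $M$ is connected, $\omega=g(\cdot,J\cdot)$, and the Hamiltonian vector field of a function $h$ is $J\nabla h$. We put $\T^2=\R^2/2\pi\Z^2$. The target $\R^2$ has coordinates $(x,y)$, and the lines $x=\text{const}$ are called vertical. A map defined on a subset of $\R^2$ is smooth if it is locally the restriction of a smooth map on an open set. Discs and annuli in $\C$ are open and centered at $0$.

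\subsection{K\"ahler Gradient Ricci Solitons}
Write $\Delta_f=\Delta-\nabla_{\nabla f}$. In dimension four, \eqref{grs} implies that, for some constant $C$,
\begin{equation}\label{identities}
\Sc+\Delta f=4\lambda,\qquad \Sc+|\nabla f|^2-2\lambda f=C,\qquad \Delta_f\Sc=2\lambda\Sc-2|\Rc|^2;
\end{equation}
see \cite{CLN}. We also need the following bound.

\begin{theorem}[\cite{Chen,Zhang}]\label{lower}
On a complete gradient Ricci soliton, $\Sc$ is bounded below. If $\lambda\ge0$, then $\Sc\ge0$.
\end{theorem}

On a KGRS, the symmetric endomorphism $H=\nabla\nabla f=\lambda\,\mathrm{Id}-\Rc$ commutes with $J$. Hence $JH$ is skew, so $X=J\nabla f$ is a Killing field. Set
\[ u=\tfrac12|\nabla f|^2,\qquad F=(f,u),\qquad\text{so that}\qquad \nabla u=H\nabla f . \]
The flow of $X$ preserves $f$ and $g$, hence $u$, so $\{f,u\}=0$. By \eqref{identities},
\begin{equation}\label{affine}
\Phi=A\circ F,\qquad A(x,y)=(x,\,C+2\lambda x-2y).
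\end{equation}
Since $A$ is an affine isomorphism, we may work with $F$ in place of $\Phi$.

\subsection{Morse--Bott Functions}
We use the following case of the Morse lemma with parameters.

\begin{lemma}\label{bott}
Let $N\subset M$ be an embedded two-dimensional disc or annulus. Suppose that $h$ and $dh$ vanish along $N$ and that $\He h$ is definite on the normal spaces. Then $h=\pm|w|^2$ near $N$, where $w$ is a $\C$-valued submersion with zero set $N$.
\end{lemma}

\begin{proof}
The normal bundle is orientable, hence trivial. In tubular coordinates $(q,v)\in N\times\R^2$, Taylor's formula gives $h=\pm\langle P(q,v)v,v\rangle$, where $P$ is smooth, symmetric, and positive definite near $v=0$. Take $w=P^{1/2}v\in\R^2=\C$.
\end{proof}

\begin{lemma}[Whitney \cite{Whi}; see also \cite{Sch}]\label{whitney}
A smooth function on a product of discs and annuli which is invariant under the rotation of each variable $z_j$ is a smooth function of the $|z_j|^2$.
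\end{lemma}

\subsection{Integrable Systems}
Let $\cS_i$ be the set where $dF$ has rank $i$, and let $\cS=\cS_0\cup\cS_1$ be the singular set. Since $\nabla u=H\nabla f$, the set $\cS_0$ is the critical set of $f$. On $\cS_1$ we have $df\ne0$ and $du=c\,df$ for a function $c$.

Non-degeneracy means that, at each point of $\cS_i$, the linearized system is a Cartan subalgebra of $\mathfrak{sp}(4-2i,\R)$ \cite{BF,Tran}. We use it only through two immediate consequences.
\begin{enumerate}[label=(N\arabic*),start=0]
\item At a point of $\cS_0$, the Hessians of $f$ and $u$ are linearly independent.
\item At a point $p\in\cS_1$, the Hessian of $u-c(p)f$ induces a non-degenerate form on the plane $\ker df/\R X$.
\end{enumerate}
A point of $\cS_1$ is \emph{elliptic} if this form is definite, and \emph{hyperbolic} otherwise.

Now let $F:W\to V\subset\R^2$ be a proper submersion of a symplectic four-manifold onto an open set, with connected Lagrangian fibers. An \emph{action map} is a local diffeomorphism $\ell_0:V\to\R^2$ such that $\ell_0\circ F$ is the momentum map of a free $\T^2$-action on $W$.

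\begin{theorem}[Liouville--Arnold; see {\cite[\S\S49--50]{Arn}} and \cite{Duis}]\label{LA}
The fibers are tori, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Action maps exist locally. Over a connected set, any two differ by an element of $GL(2,\Z)$ and a translation. Hence one exists on all of $V$ if $V$ is simply connected.
\item Near each fiber, $I=\ell_0\circ F$ is part of a system of Darboux coordinates $(I,\theta)$, $\theta\in\T^2$, in which the action translates $\theta$.
\item If $\omega=d\alpha$, and $\gamma_1,\gamma_2$ are continuous families of cycles giving a basis of $H_1(\,\cdot\,;\Z)$ of each fiber, then the integrals $\frac1{2\pi}\oint_{\gamma_j}\alpha$ define an action map.
\end{enumerate}
\end{theorem}

\section{The Potential Function}\label{potential}

From now on, the hypotheses of Theorem \ref{main} are in force. This section carries out Step 1.

\begin{lemma}\label{morse}
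At a point $p\in\cS_0$, $H$ has two distinct non-zero eigenvalues $\mu_1,\mu_2$, each of multiplicity two. In particular, $f$ is a Morse function with even indices.
\end{lemma}

\begin{proof}
As $H$ commutes with $J$, it acts by scalars $\mu_1,\mu_2$ on two orthogonal complex lines. Differentiating $\nabla u=H\nabla f$ gives $\nabla\nabla u=H^2$ at $p$. By (N0), the vectors $(\mu_1,\mu_2)$ and $(\mu_1^2,\mu_2^2)$ are independent. That is, $\mu_1\mu_2(\mu_2-\mu_1)\ne0$.
\end{proof}

The next argument is the classical one of Atiyah \cite{Ati}.

\begin{lemma}\label{levels}
The level sets of $f$ are connected.
\end{lemma}

\begin{proof}
Let $a<b$ be regular values and $K=f^{-1}[a,b]$. Apply Morse theory to $f$ above $b$ and to $-f$ below $a$. Up to homotopy, any larger slab $f^{-1}[a',b']$ with regular endpoints is obtained from $K$ by attaching cells of dimensions $0$, $2$, and $4$. Such cells never join two components. Any two points of $K$ are joined by a path in some larger slab, so $K$ is connected. Each level set is a decreasing intersection of such compact connected sets.
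\end{proof}

In the steady case below, we use the barrier $e^f$ as in \cite{CLY}.

\begin{lemma}\label{range}
$f(M)\neq\R$.
\end{lemma}

\begin{proof}
By \eqref{identities} and Theorem \ref{lower}, $\lambda f$ is bounded below. This settles the case $\lambda\neq0$.

Let $\lambda=0$. Then $0\le\Sc\le C$, and \eqref{identities} gives
\[ \Delta_f f=-C,\qquad \Delta_f e^f=-\Sc e^f,\qquad \Delta_f\Sc\le-\tfrac12\Sc^2 . \]
Since $f$ and $\Sc$ are functionally independent, $\Sc\not\equiv0$, so $\Sc>0$ by the strong maximum principle. Suppose that $f(M)=\R$, and put $\Omega=\{f\ge0\}$ and $\delta=\min_{\{f=0\}}\Sc>0$.

Let $\epsilon\ge0$ satisfy $2\epsilon C\le\Sc^2$ on $\Omega$, and let $\eta>0$. Because $f$ is proper, $\psi=\Sc-\epsilon f+\eta e^f$ attains its minimum over $\Omega$. Because $\Delta_f\psi<0$, it does so on $\{f=0\}$. Letting $\eta\to0$, we obtain
\[ \Sc\ge\delta+\epsilon f\quad\text{on }\Omega . \]
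The choice $\epsilon=0$ gives $\Sc\ge\delta$ on $\Omega$. We may therefore choose $\epsilon=\delta^2/2C$, which contradicts $\Sc\le C$.
\end{proof}

\section{Analysis of Singularities}\label{singularities}

We shall cover $\cS$ by charts of the following kind. No condition is placed on the expression of $\omega$ in them.

\begin{definition}
A \emph{polar chart} is a diffeomorphism $(z,w):U\to D\times D'\subset\C^2$, where $U\subset M$ is open, $D'$ is a disc, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $D$ is a disc, $|z|^2=\pm(u-\phi_2(f))$, and $|w|^2=\pm(u-\phi_1(f))$;
\item $D$ is an annulus, $|z|^2=f+\text{const}$, and $|w|^2=\pm(u-\phi_1(f))$.
\end{enumerate}
Here the signs are independent, the $\phi_i$ are smooth on an open interval $\Lambda\supset f(U)$, and in case (a) $\phi_1'-\phi_2'$ has no zero.
\end{definition}

In either case $(|z|^2,|w|^2)=k\circ F$, where $k:\Lambda\times\R\to\R^2$ is a smooth open embedding which is affine in $y$. The image of $(|z|^2,|w|^2)$ is a product of two intervals. Hence:
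\begin{enumerate}[label=(P\arabic*)]
\item The fibers of $F|_U$ are the orbits of the rotations of $z$ and $w$. Each of them is compact and open in a fiber of $F$, so it is a component of that fiber.
\item The map $F:U\to F(U)$ is open, and the non-empty vertical sections of $F(U)$ are intervals or points.
\item $\cS\cap U=\{zw=0\}$. At each point of this set, the restriction of $u$ to the level set of $f$ has a local extremum. In particular, $U$ contains no hyperbolic point.
\end{enumerate}
Both constructions below follow one recipe: find a surface of singular points, write $u=\phi(f)$ on it, and apply Lemma \ref{bott} to $u-\phi(f)$.

\subsection{Analysis of $\cS_0$}

\begin{proposition}\label{rank0}
Every $p\in\cS_0$ lies in a polar chart.
\end{proposition}

\begin{proof}
By Lemma \ref{morse}, near $p$ the endomorphism $H$ has smooth distinct eigenvalues $\mu_1,\mu_2$, with eigenbundles $E_1,E_2$ of rank two and orthogonal projections $\pi_1,\pi_2$. For $\{i,j\}=\{1,2\}$, let
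\[ N_i=\{\pi_j\nabla f=0\}. \]
The derivative at $p$ of the section $\pi_j\nabla f$ of $E_j$ is $\pi_jH=\mu_j\pi_j$, which is onto. So, near $p$, $N_i$ is a surface with $T_pN_i=E_i$. Along $N_i$ we have $\nabla u=H\nabla f=\mu_i\nabla f$.

The restriction $f|_{N_i}$ has a definite Hessian at $p$. By the Morse lemma, we may shrink $N_i$ to a disc with a coordinate $\sigma\in\C$ in which $f=f(p)\pm|\sigma|^2$. Since $du=\mu_i\,df$, the function $u$ is constant on the circles $|\sigma|=\text{const}$. By Lemma \ref{whitney}, $u=\phi_i(f)$ on $N_i$, with $\phi_i$ smooth near $f(p)$. Differentiating along $N_i$ gives $\phi_i'(f)=\mu_i$ on $N_i\setminus\{p\}$, and so also at $p$.

Consequently, $h_i=u-\phi_i(f)$ and $dh_i$ vanish along $N_i$. At $p$, the Hessian of $h_i$ is $H^2-\mu_iH$, which acts on the normal space $E_j$ by $\mu_j(\mu_j-\mu_i)\neq0$. After shrinking the discs, Lemma \ref{bott} gives
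\[ h_1=\pm|w|^2,\qquad h_2=\pm|z|^2 \]
near $p$. The kernels of $dw$ and $dz$ at $p$ are $E_1$ and $E_2$, so $(z,w)$ is a coordinate system near $p$. Finally, $\phi_1'-\phi_2'$ equals $\mu_1-\mu_2\ne0$ at $f(p)$. Restricting to a small bidisc, we obtain a chart of type (a).
\end{proof}

\subsection{Analysis of $\cS_1$}

\begin{lemma}\label{elliptic}
The set $\cS_1$ is a surface on which $f$ is a submersion, and all of its points are elliptic.
\end{lemma}

\begin{proof}
Near $p\in\cS_1$ we have $df\neq0$, $X\ne0$, and $Xf=0$. So there are coordinates $(f,t,v_1,v_2)$ with $X=\partial_t$, and $u$ does not depend on $t$. In these coordinates, $\cS_1$ is given by $\partial_{v_1}u=\partial_{v_2}u=0$, and the form in (N1) is the matrix $(\partial_{v_i}\partial_{v_j}u)$. By the implicit function theorem, $\cS_1$ is locally a graph over the $(f,t)$-plane. This proves the first assertion. It also shows that the set $\mathcal H$ of hyperbolic points is open and closed in $\cS_1$.

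Thus $f(\mathcal H)$ is open in $\R$. By Proposition \ref{rank0} and (P3), $\mathcal H$ does not accumulate at $\cS_0$, so it is closed in $M$. Since $f$ is proper, $f(\mathcal H)$ is also closed in $\R$. By Lemma \ref{range} it is not all of $\R$, so it is empty.
\end{proof}

\begin{remark}
The corresponding argument in \cite{Tran} relies on the assertion that $\cS_1$ is tangent to $\nabla f$. The implicit function theorem by itself shows only that $\cS_1$ is tangent to $X$ and transverse to the level sets of $f$. We use no more than that.
\end{remark}

\begin{proposition}\label{rank1}
Every $p\in\cS_1$ lies in a polar chart.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the component through $p$ of the one-manifold $\cS_1\cap\{f=f(p)\}$. Since $du=c\,df$ on $\cS_1$, the function $u=\frac12|\nabla f|^2$ is a positive constant on $\Gamma$. So $\Gamma$ does not accumulate at $\cS_0$, and it is closed in the compact level set. Hence $\Gamma$ is a circle, and it has an annular neighborhood $N$ in $\cS_1$ with coordinates $(f,\theta)$, $\theta\in\R/2\pi\Z$.

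As $du=c\,df$ along $N$, we have $u=\phi_1(f)$ and $c=\phi_1'(f)$ on $N$, for a smooth function $\phi_1$. So $h=u-\phi_1(f)$ and $dh$ vanish along $N$. The normal Hessian of $h$ is the form in (N1), which is definite by Lemma \ref{elliptic}. Lemma \ref{bott} gives $h=\pm|w|^2$.

Extend $\theta$ to a tubular neighborhood of $N$. The map $(f,\theta,w)$ is injective on $\Gamma$ and has invertible differential there, so it is a coordinate system on a neighborhood of $\Gamma$. Setting $z=\sqrt{1+f-f(p)}\,e^{i\theta}$ and shrinking, we obtain a chart of type (b).
\end{proof}

\subsection{Proof of Main Theorem}
Let $B=F(M)$ and $B^\circ=F(M\setminus\cS)$. Since $\cS$ is closed and is locally $\{zw=0\}$, its complement is open, dense, and connected. So $B^\circ$ is open in $\R^2$, dense in $B$, and connected.

\begin{lemma}\label{fibers}
The fibers of $F$ are connected, $F^{-1}(B^\circ)=M\setminus\cS$, and the non-empty vertical sections of $B$ are segments or points. Moreover, $B^\circ$ is simply connected.
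\end{lemma}

\begin{proof}
Call a component of a fiber of $F$ a leaf. A leaf that meets $\cS$ is an orbit in a polar chart, and it lies in $\cS$. Any other leaf is a compact surface near which $F$ is a product fibration. In both cases, the leaf has arbitrarily small neighborhoods that are unions of leaves.

Fix $x\in f(M)$, and let $Q$ be the space of leaves in $f^{-1}(x)$. It is compact and Hausdorff, and it is connected by Lemma \ref{levels}. By (P1), (P2), and the product structure at regular leaves, $u$ maps a neighborhood of each point of $Q$ homeomorphically onto an interval or a point. So $Q$ is a point, an arc, or a circle. A circle admits no continuous locally injective real function, and on an arc such a function is injective. Therefore $u$ identifies $Q$ with a segment or a point. By (P3), the endpoints are the singular leaves and the interior points are the regular ones. This proves the first sentence of the lemma.

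It also shows that the non-empty vertical sections of $B^\circ$ are open intervals. The projection of $B^\circ$ to the $x$-axis is an interval, over which a partition of unity gives a continuous section. Then $B^\circ$ retracts vertically onto the graph of this section, so it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{morse}, $f$ is Morse. By Lemma \ref{fibers} and Theorem \ref{LA}(i), the fibration $F:M\setminus\cS\to B^\circ$ has an action map $\ell_0:B^\circ\to\R^2$.

\medskip
\noindent\textbf{Claim 1:} $\ell_0$ extends smoothly to $B$, with invertible differential.

\smallskip
\noindent\textit{Proof of Claim 1:}
Let $U$ be a polar chart. By (P1) and Lemma \ref{fibers}, $U$ is a union of fibers. Since $F$ is proper, $F(U)=B\setminus F(M\setminus U)$ is open in $B$. As $U$ retracts to a point or a circle, $\omega=d\alpha$ on $U$. Let $\xi_1,\xi_2$ generate the rotations of $z$ and $w$, and set
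\[
I_1=\frac1{2\pi}\int_0^{2\pi}\alpha(\xi_1)\big|_{(e^{it}z,\,w)}\,dt,\qquad
I_2=\frac1{2\pi}\int_0^{2\pi}\alpha(\xi_2)\big|_{(z,\,e^{it}w)}\,dt .
\]
These functions are smooth on all of $U$. Where $zw\neq0$, they are the action integrals of Theorem \ref{LA}(iii), so they are constant on the fibers. By continuity they are rotation invariant everywhere. Lemma \ref{whitney} gives $(I_1,I_2)=\beta(s)$, where $s=(|z|^2,|w|^2)=k\circ F$ and $\beta$ is smooth. Thus $\beta\circ k$ is smooth on $F(U)$ and is an action map on the connected set $F(U)\cap B^\circ$. On that set it agrees with $\ell_0$ up to $GL(2,\Z)$ and a translation. This extends $\ell_0$ to $F(U)$. The extensions from different charts agree because $B^\circ$ is dense in $B$.

By Theorem \ref{LA}(ii), $s$ pushes the volume form $\omega^2/2$ forward to $4\pi^2|\det d\beta|\,ds_1ds_2$. It pushes the Lebesgue measure of $\C^2$ forward to $\pi^2\,ds_1ds_2$. On compact subsets of $U$, the first measure is at least a positive multiple of the second. Hence $|\det d\beta|$ is locally bounded away from zero, including where $s_1s_2=0$.

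\medskip
\noindent\textbf{Claim 2:} $x=\langle a,\ell_0\rangle+a_0$ on $B$, for some constants $a\in\R^2\setminus\{0\}$ and $a_0\in\R$.

\smallskip
\noindent\textit{Proof of Claim 2:}
Near a regular fiber, use the coordinates $(I,\theta)$ of Theorem \ref{LA}(ii) and write $f=\chi(I)$. The flow of $X$ is
\[ (I,\theta)\mapsto\big(I,\ \theta+t\,d\chi(I)\big). \]
It consists of isometries, so its differential along a compact fiber is bounded independently of $t$. This forces $d^2\chi=0$. Since $B^\circ$ is connected and dense in $B$, and $f$ is not constant, the claim follows.

\medskip
By Claim 2, points of $B$ with the same image under $\ell_0$ lie on one vertical segment. By both claims, $\ell_0$ immerses that segment into a line, and so is injective on it. Hence $\ell_0$ is injective. It is proper by Claim 2, because $x$ is proper on $B$. So $\ell_0$ is a homeomorphism onto its image, and by Claim 1 it is a diffeomorphism.

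Finally, $\Upsilon=\ell_0\circ F$ is smooth on $M$. The Hamiltonian flows of its two components commute, and they are complete because they preserve the compact level sets of $f$. On the dense set $M\setminus\cS$ they are $2\pi$-periodic and define a free $\T^2$-action. By continuity they are $2\pi$-periodic everywhere, so they define an effective Hamiltonian $\T^2$-action on $M$ with momentum map $\Upsilon$. By \eqref{affine}, $\Upsilon=\ell\circ\Phi$ with $\ell=\ell_0\circ A^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem{Ati} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{BCCD} R.~Bamler, C.~Cifarelli, R.~J. Conlon, and A.~Deruelle, \emph{A new complete two-dimensional shrinking gradient K\"ahler--Ricci soliton}, Geom. Funct. Anal. \textbf{34} (2024), 377--392.

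\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian Systems: Geometry, Topology, Classification}, Chapman \& Hall/CRC, 2004.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{CLN} B.~Chow, P.~Lu, and L.~Ni, \emph{Hamilton's Ricci Flow}, Graduate Studies in Mathematics 77, Amer. Math. Soc., 2006.

\bibitem{CLY} B.~Chow, P.~Lu, and B.~Yang, \emph{A lower bound for the scalar curvature of certain steady gradient Ricci solitons}, arXiv:1102.4424.

\bibitem{CCD} C.~Cifarelli, R.~J. Conlon, and A.~Deruelle, \emph{On finite time Type I singularities of the K\"ahler--Ricci flow on compact K\"ahler surfaces}, J. Eur. Math. Soc. \textbf{28} (2026), 463--504.

\bibitem{CDS} R.~J. Conlon, A.~Deruelle, and S.~Sun, \emph{Classification results for expanding and shrinking gradient K\"ahler--Ricci solitons}, Geom. Topol. \textbf{28} (2024), 267--351.

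\bibitem{DM} J.-P. Dufour and P.~Molino, \emph{Compactification d'actions de $\R^n$ et variables action-angle avec singularit\'es}, in: Symplectic Geometry, Groupoids, and Integrable Systems (Berkeley, 1989), Springer, 1991.

\bibitem{Duis} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem{Eli} L.~H. Eliasson, \emph{Normal forms for Hamiltonian systems with Poisson commuting integrals---elliptic case}, Comment. Math. Helv. \textbf{65} (1990), 4--35.

\bibitem{Ham} R.~S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem{HP} S.~Hohloch and J.~Palmer, \emph{Extending compact Hamiltonian $\mathbb S^1$-spaces to integrable systems with mild degeneracies in dimension four}, arXiv:2105.00523.

\bibitem{LW} Y.~Li and B.~Wang, \emph{On K\"ahler Ricci shrinker surfaces}, arXiv:2301.09784.

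\bibitem{MW} O.~Munteanu and J.~Wang, \emph{Smooth metric measure spaces with non-negative curvature}, Comm. Anal. Geom. \textbf{19} (2011), 451--486.

\bibitem{PRV} \'A.~Pelayo, T.~S. Ratiu, and S.~V\~u Ng\d{o}c, \emph{Fiber connectivity and bifurcation diagrams of almost toric integrable systems}, J. Symplectic Geom. \textbf{13} (2015), 343--386.

\bibitem{Sch} G.~W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Tran} H.~Tran, \emph{K\"ahler soliton surfaces are generically toric}, arXiv:2404.18866.

\bibitem{Tran2} H.~Tran, \emph{A structure theory for steady K\"ahler--Ricci soliton surfaces}, arXiv:2612.02051.

\bibitem{VN} S.~V\~u Ng\d{o}c, \emph{Moment polytopes for symplectic manifolds with monodromy}, Adv. Math. \textbf{208} (2007), 909--934.

\bibitem{Whi} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

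\bibitem{Zhang} Z.-H. Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\bibitem{Zung} N.~T. Zung, \emph{Torus actions and integrable systems}, arXiv:math/0407455.

\end{thebibliography}

\end{document}
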